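# Causal Energy-Momentum Tensors: Finite Order and Smoothness without Regularity Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study energy-momentum tensors given by an arbitrary causal mapping from smooth fields to smooth tensor fields, with no continuity or differentiability assumed. We prove that, for every $k$, such a tensor is locally a $C^k$ function of finitely many derivatives of the fields. This holds off a discrete set of points for every field, and throughout any compact region for a generic field. The function is smooth everywhere if and only if the mapping is bounded along smooth families, which strengthens the Peetre–Slovák theorem. For covariant theories we give necessary and sufficient conditions for the tensor to be a smooth function of covariant derivatives up to a fixed order. We also treat tensors defined only on solutions of hyperbolic fluid equations.

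## I. Introduction

The equations $\nabla_aT^{ab}=0$ of a relativistic fluid are closed by a constitutive relation, which expresses $T^{ab}$ through the energy density $\varepsilon$, the four-velocity $u^a$ and the metric. Dissipative theories usually obtain this relation from a gradient expansion [2, 3],
$$T^{ab}=T_0^{ab}+T_1^{ab}+T_2^{ab}+\dots,\tag{1.1}$$
in which $T_k^{ab}$ contains $k$ derivatives. This presupposes that $T^{ab}$ is determined by derivatives of the fields at a point, and that it is smooth enough in them to have Taylor coefficients. One would like to derive both properties from general principles.

Hoang [1] considered a causal, covariant, continuously differentiable mapping whose variation is bounded uniformly over all fields. Under a homotopy condition on the admissible fields, he showed that it depends only on covariant derivatives up to a fixed order $M$.

The closest mathematical results are the nonlinear versions of Peetre's theorem [4]. Slovák [5, 6] proved that any local operator has finite order near the jets of a given field, except at finitely many points of each compact set. He also proved that a *regular* operator, meaning one that maps smooth families of fields to smooth families, is locally a smooth function of finitely many derivatives. See Refs. [7, 8, 9] for later forms of this theorem and Refs. [10, 11] for further results on finiteness of the order. In the Peetre–Slovák theorem, smooth dependence on the fields is a hypothesis.

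In this paper we show that smoothness can be derived instead.

- Causality alone gives $C^k$ dependence, for every $k$, off a small exceptional set. Boundedness alone can replace Slovák's regularity (Theorem II.1). The finite-order assertions are essentially Slovák's. The regularity and genericity assertions are, to our knowledge, new.
- We replace the hypotheses of Ref. [1] by necessary and sufficient ones, and conclude smoothness as well (Theorem II.2). A replacement is needed, because the uniform bound of Ref. [1] is satisfied only by the zero tensor (Proposition II.4).
- We treat tensors defined only on solutions of the equations of motion (Theorem II.3), where fields cannot be varied freely.

The main step is Lemma III.2. It is related to Boman's theorem that a function smooth along all curves is smooth [12], and to regularity theorems along bracket-generating directions [13, 14]. Here only the jets of actual fields are available as test curves, and Boman's conclusion can fail (Appendix D).

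## II. Basic setup and notation

Let $\mathcal M$ be a connected space-time manifold of dimension $n=d+1\ge2$. The fields $\Psi$ are smooth sections of a finite direct sum of tensor bundles, of total rank $m$. One of them is the Lorentzian metric $g$.

We assume that the nonempty set $\mathcal D$ of admissible fields is *open*: given $\Psi\in\mathcal D$ and a compact set, $\Psi+\Phi\in\mathcal D$ for all smooth $\Phi$ supported in that set with sufficiently small supremum norm. For a fluid one may use $g$ and the time-like vector $\varepsilon u^a$, which removes the constraint $u^au_a=-1$.

Let $\mathcal V$ be the open set of values of admissible fields. Cutting off shows that every germ with value in $\mathcal V$ is the germ of an admissible field. We write $j^r_p\Psi$ for the $r$-jet at $p$, $J^r$ for the space of $r$-jets, and $\pi_r:J^\infty\to J^r$ for the projection. Let $\mathcal X\subset J^\infty$ be the set of jets with value in $\mathcal V$. The topologies are recalled in Appendix A.

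A theory is any mapping $\mathbf T$ from $\mathcal D$ to smooth symmetric tensor fields $T^{ab}$. When it exists, its variation in a compactly supported direction $\Phi$ is
$$\partial\mathbf T[\Psi](\Phi)=\tfrac{d}{d\lambda}\mathbf T[\Psi+\lambda\Phi]\big|_{\lambda=0}.$$
We use the following postulates, of which the first two are those of Ref. [1].

**(C)** *Causality.* If $\Psi=\bar\Psi$ on a backward light-cone with apex $p$, truncated by some space-like hypersurface $\Sigma$, then $\mathbf T[\Psi]|_p=\mathbf T[\bar\Psi]|_p$.

**(T)** *Transformations.* For every diffeomorphism $\phi$ of $\mathcal M$, we have $\phi^*\mathcal D=\mathcal D$ and $\mathbf T[\phi^*\Psi]=\phi^*\mathbf T[\Psi]$.

**(F)** *Boundedness along families.* If $\Psi_\lambda\in\mathcal D$, $|\lambda|\le1$, is smooth in $(\lambda,p)$ and independent of $\lambda$ outside a compact set, then $\{\mathbf T[\Psi_\lambda]\}$ is bounded in $C^\infty$.

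**(W)** *Weighted bound.* There are a point $p$ and finite positive functions $a,b$ such that, in some norm, $\big|\partial\mathbf T[\Psi](\Phi)|_p\big|\le a(\Psi)\,b(\Phi)$ for all $\Psi,\Phi$.

**(A)** *Analyticity.* For all $\Psi,\Phi,p$, the function $\lambda\mapsto\mathbf T[\Psi+\lambda\Phi]|_p$ is real analytic near $0$.

Postulate (F) does not require continuity, or even measurability, in $\lambda$. It holds if $\mathbf T$ is continuous, or regular in Slovák's sense.

Since $\Sigma$ may be arbitrarily close to $p$, postulate (C) implies that $\mathbf T[\Psi]|_p$ depends only on the germ of $\Psi$ at $p$. We use no other consequence of it. It follows (Appendix A) that
$$\mathbf T[\Psi]|_p=F(j^\infty_p\Psi)$$
for a function $F$ on $\mathcal X$. We say that $F$ has *order* $\le s$ on a set if its restriction to that set factors through $\pi_s$. For $0\le k\le\infty$, a jet $z$ is *$k$-regular* if $F=G\circ\pi_s$ near $z$, for some finite $s$ and some function $G$ of class $C^k$.

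**Theorem II.1.** *Assume only (C).*

*(a) For every $\Psi\in\mathcal D$ and every finite $k$, the points $p$ at which $j^\infty_p\Psi$ is not $k$-regular form a closed discrete set.*

*(b) Let $\Psi\in\mathcal D$, and let $\mathcal K,\mathcal K'$ be compact with $\mathcal K\subset\operatorname{int}\mathcal K'$. Let $\mathcal B$ be the space of smooth $\Phi$ supported in $\mathcal K'$ with $\Psi+\Phi\in\mathcal D$. For all $\Phi$ in a dense $G_\delta$ subset of $\mathcal B$, every jet of $\Psi+\Phi$ over $\mathcal K$ is $k$-regular for every finite $k$.*

*(c) All jets in $\mathcal X$ are $\infty$-regular if and only if (F) holds.*

In particular, (C) and (F) imply that the variation exists.

Next we ask for an order independent of $\Psi$ and $p$, that is,
$$\mathbf T[\Psi]|_p=G(\Psi,\nabla\Psi,\dots,\nabla^M\Psi)|_p\quad\text{for all }\Psi\in\mathcal D,\ p\in\mathcal M.\tag{2.1}$$
For the metric, the derivative of order $k\ge2$ stands for $\nabla^{k-2}$ of the Riemann tensor.

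**Theorem II.2.** *Assume (C) and (T).*

*(a) Equation (2.1) holds for some $M$ and some smooth $G$ if and only if (F) and (W) hold.*

*(b) If (A) holds and the fibres of $\mathcal V$ are connected, then (2.1) holds for some $M$ and some $G$. No boundedness assumption is needed.*

A constitutive relation is often meaningful only on solutions. Fix the metric and coordinates $(t,x)$, and consider a symmetric hyperbolic system
$$A^0(t,x,\psi)\,\partial_t\psi+\sum_{i=1}^dA^i(t,x,\psi)\,\partial_i\psi=B(t,x,\psi).\tag{2.2}$$
The coefficients are smooth on an open set, the $A^a$ are symmetric, and $A^0$ is positive definite. Under the usual conditions, the relativistic Euler equations [15] and the Israel–Stewart equations with bulk viscosity [16] can be put in this form.

**Theorem II.3.** *Let $\mathbf T$ assign a smooth tensor field to each smooth local solution of (2.2), with $\mathbf T[\psi]|_p$ depending only on the germ of $\psi$ at $p$. Suppose that $\{\mathbf T[\psi_\lambda]\}$ is bounded in $C^\infty$ whenever $\psi_\lambda$, $|\lambda|\le1$, is a smooth family of solutions on a common open set. Then, near each point and each spatial jet,*
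$$\mathbf T[\psi]=G(t,x,\psi,\partial_x\psi,\dots,\partial_x^s\psi)$$
*with $s$ finite and $G$ smooth.*

Finally, postulate **(B)** of Ref. [1] requires, for each compactly supported $\Phi$, that the eigenvalues of $g_{bc}\,\partial T^{ac}[\Psi](\Phi)$ be bounded on compact sets, uniformly in $\Psi\in\mathcal D$. Here $g$ is the metric belonging to $\Psi$. Postulate (W) replaces this uniformity by an arbitrary weight.

**Proposition II.4.** *Suppose, as in Ref. [1], that $\partial\mathbf T[\Psi]$ is a linear operator between smooth fields which gives the derivative of $\mathbf T$ along smooth families. Then (C), (B) and (T) imply $\mathbf T=0$.*

The proposition is proved in Appendix C. Appendix D shows that exceptional points occur in Theorem II.1(a), that $k=\infty$ is not allowed in parts (a) and (b), that (W) cannot be dropped, and that Theorem II.3 fails for diffusion.

## III. Proof of main results

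We work in a chart and with one component of $F$ at a time. A *local function* is a real function $F$ on an open subset of $J^\infty(\mathbb R^n,\mathbb R^m)$ such that, for every smooth $f$,
$$F[f](x):=F(j^\infty_xf)$$
is smooth in $x$ wherever it is defined. By Appendix A, $F_\alpha(j^\infty_xf):=\partial^\alpha F[f](x)$ is again a well-defined function of the jet. The following two lemmas are proved in Appendix B.

**Lemma III.1.** *Let $O\subset J^r$ be open and let $F$ be a local function on $\pi_r^{-1}(O)$. If the $F_\alpha$ with $|\alpha|=1$ are bounded, then $F$ has order $\le r$.*

**Lemma III.2.** *For all $s,k$ there is an integer $K=K(s,k)$, depending otherwise only on $n$ and $m$, with the following property. Let $F$ be a local function of order $\le s$ on a neighbourhood $\mathcal N$ of $z$, with $|F_\alpha|\le C_0$ for $|\alpha|\le K$. Then $F=G\circ\pi_s$ near $z$, where $G$ is $C^k$ on a neighbourhood of $\pi_sz$. This neighbourhood and a bound for $\|G\|_{C^k}$ depend only on $s,k,z,\mathcal N,C_0$.*

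It is essential below that $K$ does not depend on $\mathcal N$.

Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ near the origin and supported in the open unit ball. We use the same letter in every dimension. Put $|j^r_x\varphi|=\max_{|\beta|\le r}|\partial^\beta\varphi(x)|$. Appendix A contains the following extension fact.

**(E)** If $|j^r_x\varphi|<\eta$ and $0<\rho\le1$, there is a smooth $\Phi$ supported in $B_\rho(x)$ and equal to $\varphi$ near $x$, with $\|\Phi\|_{C^l}\le C_l\,\eta\,\rho^{-l}$ for all $l\le r$. The constants $C_l$ do not depend on $r$.

### Proof of Theorem II.1

**(a)** Centre the chart at an arbitrary point $p$, and define
$$H_r=\{j^\infty_x(\Psi+\varphi):\ 0<|x|<1/r,\ |j^r_x\varphi|<|x|^r\}.$$
These sets decrease with $r$ and lie in $\mathcal X$ for large $r$. Each $H_r$ is the preimage of an open subset of $J^r$, and it contains $j^\infty_x\Psi$ for $0<|x|<1/r$.

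We claim that for every $K$, the $F_\alpha$ with $|\alpha|\le K$ are bounded on some $H_r$. The argument is the gluing construction of Peetre and Slovák. If the claim fails, then for all large $r$ there is a jet $j^\infty_{x_r}(\Psi+\varphi_r)\in H_r$ at which $\max_{|\alpha|\le K}|F_\alpha|>r$. Pass to a subsequence in which each $|x_r|$ is less than a quarter of its predecessor. The balls $B_{|x_r|/2}(x_r)$ are then disjoint. By (E), there are $\Phi_r$ supported in these balls, equal to $\varphi_r$ near $x_r$, with
$$\|\Phi_r\|_{C^l}\le C_l2^l|x_r|^{r-l}\le C_l2^lr^{l-r}\qquad(r\ge l).$$
Hence $\Phi=\sum_r\Phi_r$ is smooth, and $\Psi+\Phi\in\mathcal D$ once finitely many terms are dropped. Some derivative of $\mathbf T[\Psi+\Phi]$ is then unbounded near $p$, which contradicts its smoothness. This proves the claim.

The claim with $K=1$ and Lemma III.1 show that $F$ has order $\le s$ on some $H_s$. The claim with $K=K(s,k)$ and Lemma III.2 then show that all jets in some $H_r$, $r\ge s$, are $k$-regular. Thus $p$ is not an accumulation point of the exceptional set. Since $p$ was arbitrary, (a) follows.

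**(b)** The set $\mathcal B$ is open in a Fréchet space, so it is a Baire space. Using an auxiliary Riemannian metric, let $N_K(\Phi)<\infty$ be the supremum over $\operatorname{int}\mathcal K'$ of the derivatives of $\mathbf T[\Psi+\Phi]$ of order $\le K$.

By (a), it suffices to take this supremum over the points at which the jet of $\Psi+\Phi$ is $K$-regular, since these are dense. At each such point, the derivatives in question are continuous under perturbations of $\Phi$. Therefore $N_K$ is lower semicontinuous. By Baire's theorem, every nonempty open subset of $\mathcal B$ contains a nonempty open set on which $N_K$ is bounded.

Starting from any nonempty open subset of $\mathcal B$, choose inside it an open $C^s$-ball $\mathcal B_1$, for some $s$, on which $N_1$ is bounded. Let $\Phi\in\mathcal B_1$ and $p\in\mathcal K$, and put $z=j^\infty_p(\Psi+\Phi)$. By (E) with a fixed small $\rho$, every jet whose $s$-jet is close to $\pi_sz$ is attained by some $\Psi+\Phi'$ with $\Phi'\in\mathcal B_1$. Lemma III.1 shows that $F$ has order $\le s$ near $z$.

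Now choose a nonempty open $\mathcal B_2\subset\mathcal B_1$ on which $N_{K(s,k)}$ is bounded. For $\Phi\in\mathcal B_2$, the same use of (E) bounds the $F_\alpha$, $|\alpha|\le K(s,k)$, near $z$. By Lemma III.2, $z$ is $k$-regular. So for each $k$ the required property holds on a dense open subset of $\mathcal B$. Intersecting over $k$ gives (b).

**(c)** If all jets are $\infty$-regular, then $\mathbf T[\Psi_\lambda]|_p$ is smooth in $(\lambda,p)$, and (F) holds.

Conversely, assume (F). We show that every $F_\alpha$ is locally bounded. If $F_\alpha$ is unbounded on every neighbourhood of $j^\infty_p\Psi$, there are $x_r\to p$ and $\varphi_r$ with
$$|j^r_{x_r}\varphi_r|<2^{-r^2},\qquad|F_\alpha(j^\infty_{x_r}(\Psi+\varphi_r))|>r.$$
Apply (E) with fixed $\rho$ to obtain $\Phi_r$, and set
$$\Psi_\lambda=\Psi+\sum_{r\ge r_0}\chi\big(2^{r+2}(\lambda-2^{-r})\big)\Phi_r.\tag{3.1}$$
The terms have disjoint supports in $\lambda$. For $r\ge l$, the $r$-th term has $C^l$ norm $O(2^{rl-r^2})$ in $(\lambda,x)$. So $\Psi_\lambda$ is a smooth family, and it lies in $\mathcal D$ if $r_0$ is large. Since $\Psi_{2^{-r}}=\Psi+\Phi_r$, this contradicts (F).

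By Lemma III.1, every jet now has a neighbourhood $\pi_s^{-1}(O)$ on which $F=G\circ\pi_s$. Lemma III.2 applies at every point of this neighbourhood and for every $k$. Hence $G$ is smooth on $O$. ∎

### Proof of Theorem II.2

Let $\mathcal X_p$ be the fibre of $\mathcal X$ over $p$. We first observe that (2.1) holds as soon as $F$ has order $\le M$ on one fibre.

Indeed, diffeomorphisms act transitively on $\mathcal M$, so by (T) $F$ has order $\le M$ on all of $\mathcal X$. Under (F), the resulting function on $M$-jets is smooth by Theorem II.1(c). Take a chart centred at $p$. The change to normal coordinates based on the frame $\partial_a|_p$ is a local diffeomorphism $\phi$ with $d\phi(0)=\mathrm{id}$. For small $\delta$, the map
$$x\mapsto x+\chi(x/\delta)(\phi(x)-x)$$
is $C^1$-close to the identity, so it extends the germ of $\phi$ to a diffeomorphism of $\mathcal M$. By (T), we may therefore compute $\mathbf T[\Psi]|_p$ from the $M$-jet of $\Psi$ in normal coordinates. That jet is a universal polynomial in $g^{ab},g_{ab}$ and $\Psi,\nabla\Psi,\dots,\nabla^M\Psi$ at $p$ [17]. This gives (2.1), with $G$ smooth under (F).

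**(a)** Assume (F). By Theorem II.1(c),
$$\partial\mathbf T[\Psi](\Phi)|_p=\sum_{|\beta|\le N(\Psi)}c_\beta(\Psi)\,\partial^\beta\Phi(p),\tag{3.2}$$
where the $c_\beta$ are partial derivatives of $F$ and $N(\Psi)$ is minimal.

Let $p$ be the point in (W), and suppose that $N(\Psi_i)$ is strictly increasing along a sequence $\Psi_i$. Choose the derivatives of $\Phi$ at $p$ of orders in $(N(\Psi_{i-1}),N(\Psi_i)]$ recursively, so that
$$\big|\partial\mathbf T[\Psi_i](\Phi)|_p\big|>i\,a(\Psi_i).$$
Borel's lemma provides a compactly supported $\Phi$ with these derivatives, contradicting (W). Hence $N(\Psi)\le M$ for some $M$ and all $\Psi$.

Two jets in $\mathcal X_p$ with the same $M$-jet are joined by a segment in $\mathcal X_p$. By (3.2), the derivative of $F$ along this segment vanishes. So $F$ has order $\le M$ on $\mathcal X_p$.

Conversely, (2.1) with smooth $G$ gives (F). It also gives (3.2) with $N(\Psi)\le M$, and hence (W) with $b(\Phi)=1+|j^M_p\Phi|$.

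**(b)** By Theorem II.1(a), $F$ has order $\le M$ on some nonempty open set $\pi_M^{-1}(O)$. Choose $p$ so that $\mathcal X_p$ meets this set. Fix a jet $w$ at $p$ with $\pi_Mw=0$, and put
$$H(z)=F(z+w)-F(z),\qquad z\in\mathcal X_p.$$
By (A), $H$ is analytic along every segment in $\mathcal X_p$. If $H$ vanishes on a nonempty open subset of a convex open set, it therefore vanishes on the whole convex set. Thus the interior of $\{H=0\}$ is closed in $\mathcal X_p$. It is nonempty, and $\mathcal X_p$ is connected, so $H=0$. Since $w$ was arbitrary, $F$ has order $\le M$ on $\mathcal X_p$. ∎

### Proof of Theorem II.3

We use the standard local theory of (2.2) [18]. Smooth data near $x_0$ at time $t_0$ have a smooth solution near $(t_0,x_0)$, and its germ is determined by the germ of the data. If the data and the initial time depend smoothly on parameters, so does the solution. To see this, shift $t$ and regard the parameters as additional space variables with zero coefficient matrices.

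For spatial data $f$, let $\psi$ be the local solution with data $f$ at time $t$. For a space-time multi-index $\alpha$, define
$$F^t_\alpha(j^\infty_xf)=\partial^\alpha\mathbf T[\psi](t,x),\qquad F^t=F^t_0.$$
By Appendix A, for each fixed $t$ these are local functions of the spatial jet.

Each $F^t_\alpha(z)$ is locally bounded in $(t,z)$. Otherwise, repeat the construction (3.1) for the data, choosing in addition times $t_r$ with $|t_r-t_0|<2^{-r^2}$. Use the initial time
$$t_\lambda=t_0+\sum_{r\ge r_0}\chi\big(2^{r+2}(\lambda-2^{-r})\big)(t_r-t_0).$$
For small $|\lambda|$, this yields a smooth family of solutions near $(t_0,x_0)$ along which $\partial^\alpha\mathbf T$ is unbounded, contrary to the hypothesis.

By Lemma III.1, near any given $(t_0,z)$ we have $F^t=G(t,\cdot)\circ\pi_s$, where $G$ is defined on an open set $I\times O\subset\mathbb R\times J^s$. By the uniformity in Lemma III.2, each $G(t,\cdot)$ is smooth, with all derivatives locally bounded on $I\times O$.

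It remains to prove joint smoothness near a point $(t_1,j^s_{x_1}f)\in I\times O$. For small polynomials $P$ of degree $\le s$, let $\psi_P$ be the solution with data $f+P$ at time $t_1$. The map
$$\gamma(t,x,P)=\big(t,\,j^s_x\psi_P(t,\cdot)\big)$$
is smooth, preserves $t$, and is a local diffeomorphism on the slice $t=t_1$. It is therefore a local diffeomorphism at $(t_1,x_1,0)$.

Consider $H=G\circ\gamma$, so that $H(t,x,P)=\mathbf T[\psi_P](t,x)$. Its derivatives in $(x,P)$ are locally bounded by the chain rule. Its pure $t$-derivatives are values of the $F^t_\alpha$ at jets that vary continuously, so they are locally bounded too. Thus $H$ is locally Lipschitz, and its pure derivatives $\partial_i^{2k}H$ in every coordinate are locally bounded distributions. Since $\sum_i\partial_i^{2k}$ is elliptic, $H$ has $2k$ derivatives in $L^2_{\rm loc}$ for every $k$. Hence $H$ and $G$ are smooth. ∎

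## IV. Conclusion

Causality in the sense of (C) makes the energy-momentum tensor, generically, a function of finitely many derivatives with any prescribed degree of differentiability. Boundedness along families removes all exceptions. Taylor's theorem at an equilibrium jet then yields (1.1) as an asymptotic series in finitely many derivatives of the fields. For such covariant theories, the order is uniform exactly when (W) holds.

Theories with memory over a fixed time violate (C) and are not covered. Theorem II.3 is proved for a fixed metric, and we have not treated the coupled Einstein equations.

## V. Appendix

### Appendix A: Topology of $C^\infty$ and jets

The $C^\infty$ topology is that of uniform convergence of each derivative on compact sets. A set is bounded if each derivative is uniformly bounded on each compact set. The sets $\pi_r^{-1}(O)$, with $O\subset J^r$ open, form a basis for the topology of $J^\infty$. By Borel's lemma, every infinite jet is the jet of a smooth function.

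Write $\chi_{x,\delta}(\xi)=\chi((\xi-x)/\delta)$. Taylor's theorem and the Leibniz rule give
$$j^r_x\varphi=0\quad\Longrightarrow\quad\|\chi_{x,\delta}\,\varphi\|_{C^r}=O(\delta)\quad(\delta\to0).\tag{A.1}$$

To prove (E), let $P$ be the Taylor polynomial of $\varphi$ at $x$ of degree $r$. Every derivative of $P$ is bounded by $e^n\eta$ on $B_1(x)$. By (A.1), the field
$$\Phi=\chi_{x,\rho}P+\chi_{x,\delta}(\varphi-P)$$
has the required properties when $\delta$ is small.

We also recall why dependence on the germ implies dependence on the infinite jet [5, 7]. Let $S$ be an operator with continuous output whose value at each point depends only on the germ there. Let $j^\infty_0\varphi=0$, and choose a smooth $\omega$ on the unit sphere equal to $1$ near $e_1$ and to $0$ near $-e_1$. Then
$$h=f+\omega(\xi/|\xi|)\,\varphi$$
is smooth and has the same jet as $f$ at $0$. For small $t>0$,
$$S[h](te_1)=S[f+\varphi](te_1),\qquad S[h](-te_1)=S[f](-te_1).$$
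Letting $t\to0$ gives $S[f+\varphi](0)=S[f](0)$.

### Appendix B: Proof of the lemmas

**Proof of Lemma III.1.** Suppose $j^r_xf=j^r_x\bar f\in O$, and put $f_\delta=f+\chi_{x,\delta}(\bar f-f)$. By (A.1), for small $\delta$ the $r$-jets of $f_\delta$ over the segment from $x$ to $x+\delta e_1$ lie in $O$. Moreover, $f_\delta=\bar f$ near $x$ and $f_\delta=f$ near $x+\delta e_1$. The mean value theorem for $F[f_\delta]$ gives
$$|F[\bar f](x)-F[f](x+\delta e_1)|\le C\delta.$$
Let $\delta\to0$. ∎

**Proof of Lemma III.2.** We express $F$, up to a small error, as an average of its values at nearby jets against a smooth kernel. The final dyadic summation is the classical argument of Bernstein's inverse approximation theorem.

*Step 1: test fields.* After translating and subtracting a representative of $z$ from all fields, we may assume $z=j^\infty_00$. Let $\mathcal P$ be the space of $\mathbb R^m$-valued polynomials of degree $\le s$. The map $(x,P)\mapsto j^s_xP$ is a diffeomorphism onto $J^s$. So it suffices to show that
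$$G(x,P):=F[P](x)$$
is $C^k$ near $(0,0)$.

For $q\in\mathcal P$, define
$$f_{x,P,q}(\xi)=P(\xi)+(\xi^1-x^1)^{s+1}q(\xi).$$
Let $A_{x,y}q\in\mathcal P$ be the Taylor polynomial at $y$, of degree $s$, of the second term. Then $A_{x,y}$ is a linear map of $\mathcal P$, polynomial in $(x,y)$, and $A_{x,x}=0$. In the basis of monomials in $\xi-y$ it is triangular, with all diagonal entries equal to $(y^1-x^1)^{s+1}$. Hence
$$\det A_{x,y}=(y^1-x^1)^\nu,\qquad\nu=(s+1)\dim\mathcal P.\tag{B.1}$$
We set
$$K=(\nu+1)(2k+1)+1.$$

Choose $\tau\in(0,1)$ so that the infinite jets at $y$ of $f_{x,P,q}$ and of $P+A_{x,y}q$ lie in $\mathcal N$ whenever $|x|,|y|,|P|,|q|\le2\tau$. Since $F$ has order $\le s$ on $\mathcal N$, in this range
$$F[f_{x,P,q}](x)=G(x,P),\qquad F[f_{x,P,q}](y)=G(y,P+A_{x,y}q).\tag{B.2}$$
From now on, constants may depend on $s,k,\tau,C_0$.

*Step 2: continuity.* The mean value theorem and (B.2) give
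$$|G(x,P)-G(y,P+A_{x,y}q)|\le C|x-y|.$$
Fix $|x|,|P|<2\tau$ and let $y=x+\delta e_1$ with $\delta>0$ small. For $(x',P')$ close to $(x,P)$, the polynomial $q=A_{x',y}^{-1}(P-P')$ is small, so
$$|G(x',P')-G(y,P)|\le C|x'-y|.$$
This applies also to $(x',P')=(x,P)$. Therefore
$$\limsup_{(x',P')\to(x,P)}|G(x',P')-G(x,P)|\le2C\delta.$$
Since $\delta$ is arbitrary, $G$ is continuous for $|x|,|P|<2\tau$.

*Step 3: approximation.* Let $\Omega=\{|x|\le\tau,\ |P|\le\tau\}$. Take $(x,P)\in\Omega$, $|q|\le\tau$ and $h\in\mathbb R^n$ small. The $K$-th finite difference of $F[f_{x,P,q}]$ with step $h$ is bounded by $C|h|^K$. By (B.2), with $c_i=(-1)^{i+1}\binom Ki$,
$$\Big|G(x,P)-\sum_{i=1}^Kc_i\,G(x+ih,\,P+A_{x,x+ih}q)\Big|\le C|h|^K.\tag{B.3}$$

Choose smooth probability densities $\theta$, supported in $B_{1/2}(e_1)\subset\mathbb R^n$, and $\varrho$, supported in $\{|q|<\tau\}\subset\mathcal P$. Let $G_\delta(x,P)$ be the average of the sum in (B.3) against $\delta^{-n}\theta(h/\delta)\varrho(q)\,dh\,dq$. For small $\delta$, all arguments of $G$ lie in the region of Step 2, because $A_{x,y}=O(|x-y|)$. Thus the average is defined, and
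$$\|G-G_\delta\|_{C^0(\Omega)}\le C\delta^K.\tag{B.4}$$

In the $i$-th term substitute $y=x+ih$ and $Q=P+A_{x,y}q$. By (B.1),
$$G_\delta(x,P)=\sum_{i=1}^Kc_i\iint G(y,Q)\,\kappa_{i\delta}(x,P;y,Q)\,dy\,dQ,$$
where
$$\kappa_\delta=\delta^{-n}\,\theta\Big(\frac{y-x}{\delta}\Big)\,\varrho\big(A_{x,y}^{-1}(Q-P)\big)\,(y^1-x^1)^{-\nu}.$$
The variables $(x,P)$ now occur only in the kernel. On its support, $y^1-x^1\ge\delta/2$ and $Q$ is bounded.

By Cramer's rule, the entries of $A_{x,y}^{-1}$ are polynomials divided by $(y^1-x^1)^\nu$. So the derivatives of $\kappa_\delta$ of order $l$ in $(x,P)$ are $O(\delta^{-n-\nu-(\nu+1)l})$. Its support in $(y,Q)$ has volume $O(\delta^n)$, and $|G|\le C_0$. Hence $G_\delta$ is smooth, and
$$\|G_\delta\|_{C^l(\Omega)}\le C_l\,\delta^{-(\nu+1)(l+1)}.\tag{B.5}$$
The exponent here does not depend on $K$ or $\tau$.

*Step 4: summation.* On the convex body $\Omega$ we have the interpolation inequality [19]
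$$\|v\|_{C^k}\le C\|v\|_{C^0}^{1/2}\|v\|_{C^{2k}}^{1/2}.$$
Together with (B.4) and (B.5), it gives
$$\|G_\delta-G_{\delta/2}\|_{C^k(\Omega)}\le C\delta^{[K-(\nu+1)(2k+1)]/2}=C\delta^{1/2}.$$
Thus $G_\delta$ converges in $C^k(\Omega)$ as $\delta\to0$ through powers of $2$, and by (B.4) its limit is $G$. All constants depend only on the quantities listed in the lemma. ∎

### Appendix C: Proof of Proposition II.4

Fix $\Psi$ and a chart centred at $p$, and define
$$L(\Phi)=g_{ab}\,\partial T^{ab}[\Psi](\Phi)|_p.$$
By (C), the linear operator $\partial\mathbf T[\Psi]$ does not enlarge supports. By Peetre's theorem [4], $L$ therefore depends on a finite jet of $\Phi$ at $p$.

Fix indices $i,j$. Let $Y$ be a compactly supported vector field equal to $x^i\partial_j$ near $p$, with flow $\phi_t$. Let $\Phi$ be compactly supported and equal to $\Psi$ near $p$.

By (T), $L(\phi_t^*\Phi)$ is the trace at $p$ of $\partial\mathbf T[\phi_{-t}^*\Psi](\Phi)$, taken with the metric of $\phi_{-t}^*\Psi$. By (B), it is bounded for $t\in\mathbb R$. Since $\phi_t$ is linear near $p$, the function $L(\phi_t^*\Phi)$ is a polynomial in $t$ if $i\ne j$, and a polynomial in $e^t$ and $e^{-t}$ if $i=j$. Being bounded, it is constant. Differentiating at $t=0$ gives $L(\mathcal L_Y\Psi)=0$.

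On the other hand, differentiating (T) gives $\partial\mathbf T[\Psi](\mathcal L_Y\Psi)=\mathcal L_Y\mathbf T[\Psi]$. Since $Y(p)=0$,
$$0=g_{ab}(\mathcal L_YT)^{ab}|_p=-2g_{ab}T^{cb}\partial_cY^a|_p=-2\,T^i{}_j(p).$$
As $i,j,p$ and $\Psi$ were arbitrary, $\mathbf T=0$. ∎

### Appendix D: Examples

Examples 1–3 satisfy (C) and (T). In the first two, the fields are the metric and scalars $\varphi=(\varphi^1,\dots,\varphi^n)$ and $\sigma$. Put
$$\Delta=\det(g^{ab}\partial_a\varphi^i\partial_b\varphi^j),$$
and let $\zeta$ be smooth, equal to $0$ near $0$ and to $1$ for $|\Delta|\ge1$. Define $c(\varphi,\sigma)=\chi(\varphi/\sigma^2)$ for $\sigma>0$ and $c=0$ for $\sigma\le0$. This function is smooth away from the origin.

For any field, $\zeta(\Delta)c(\varphi,\sigma)$ vanishes near each point at which $\varphi=0$ and $\sigma=0$. This is clear if $\Delta=0$ there. Otherwise the $\varphi^i$ are local coordinates, so $|\sigma|\le C|\varphi|$ nearby. This excludes $|\varphi|\le\sigma^2$ for small $\sigma>0$.

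**1. Exceptional points occur.** The following is a covariant variant of a construction in Ref. [6], §19. Let
$$T^{ab}=g^{ab}\,\zeta(\Delta)\,c(\varphi,\sigma)\sum_{l\ge1}\chi\big(4(\sigma^{-1}-l)\big)\,\Box^l\sigma$$
for $\sigma>0$, and $T^{ab}=0$ otherwise. By the observation above, this is smooth for every field. Where $\varphi=0$, $\sigma=1/l$ and $|\Delta|>1$, it equals $g^{ab}\Box^l\sigma$. So $F$ has infinite order near every jet with $\varphi=0$, $\sigma=0$ and $|\Delta|>1$.

**2. The case $k=\infty$ fails, even for continuous $F$.** Let $b_l=c(\varphi,\sigma)\chi(\sigma)\sigma^{2l+1}$. Its derivatives of order $i$ are $O(\sigma^{2l+1-2i})$, and $\partial_{\varphi^1}^{l+1}b_l$ is unbounded near the origin. So $b_l$ is $C^l$ but not $C^{l+1}$.

Choose a dense sequence of distinct points $a_l\in\mathbb R^{n+1}$, and numbers $\eta_l>0$ with $\eta_l\|b_l\|_{C^l}\le2^{-l}$. Put
$$h=\sum_l\eta_l\,b_l(\,\cdot-a_l),\qquad T^{ab}=g^{ab}\,\zeta(\Delta)\,h(\varphi,\sigma).$$
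For every field, each term of $T^{ab}$ is smooth, and the sum over $l\ge k$ is $C^k$. Hence $T^{ab}$ is smooth.

Near $a_l$, the earlier terms of $h$ are smooth and the later ones have a $C^{l+1}$ sum, so $h$ is not $C^{l+1}$ there. Thus $h$ is smooth on no open set, and no jet with $\zeta(\Delta)\ne0$ is $\infty$-regular.

**3. Postulate (W) is needed.** The tensor
$$T^{ab}=g^{ab}\sum_{l\ge1}\chi\big(4(\varepsilon-l)\big)\,\Box^l\varepsilon$$
is a locally finite sum, so it satisfies (F). Its order is $2l$ near $\varepsilon=l$, so (2.1) fails.

**4. Hyperbolicity cannot be dropped.** Smooth solutions of the diffusion equation $\partial_t\psi=\partial_x^2\psi$ satisfy the interior estimates
$$|\partial_x^l\psi|\le C^{l+1}\,l!\,\sup|\psi|$$
on compact sets, the supremum being taken over a slightly larger set [20]. Therefore
$$S[\psi]=\sum_{l\ge0}\frac{\partial_x^l\psi}{(l!)^2}$$
converges with all derivatives, depends only on the germ, and is bounded along families. The polynomial solution with $\psi(0,x)=\eta x^{s+1}$ has vanishing spatial $s$-jet at the origin, but $S[\psi](0,0)=\eta/(s+1)!$. So $S$ has infinite order near the zero jet.
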